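\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\tL}{\theta_{L_2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp convergence rates of the scaled Gaussian stochastic process in prediction and calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The scaled Gaussian stochastic process (S-GaSP) is a prior for the discrepancy between a mathematical model and reality. For a kernel of smoothness $m$ in dimension $p$, Gu, Xie and Wang obtained the rate $n^{-m/(2m+p)}$ for both prediction and calibration. We show that, under their assumptions, a larger scaling parameter makes the calibration root-$n$ consistent and semiparametrically efficient, while multiplying the fitted discrepancy by a known constant keeps the prediction minimax optimal. Both conclusions extend to discrepancies of smoothness $s>p/4$ with $s+m>p$, which need not be continuous, and a counterexample shows that neither threshold can be lowered in general. For the predictive mean without rescaling, we determine the exact trade-off between the two rates over all deterministic tuning parameters. We also establish the convergence of the discretized S-GaSP, which had been left open.
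\end{abstract}

\section{Introduction}
\label{sec:intro}

A mathematical model of a physical system usually contains parameters that cannot be measured, and it usually remains imperfect at their best values. Calibration uses field data both to estimate these parameters and to predict the system. Write $y^F(x)$ for the field observation at an input $x\in\cX$, $y^R(x)$ for its mean, called the reality, and $f^M(x,\theta)$ for the model, where $\theta\in\Theta\subset\mathbb R^q$. \citet{ko} proposed the framework
\begin{equation}
y^F(x)=f^M(x,\theta)+\delta(x)+\epsilon,
\end{equation}
with noise $\epsilon$ and a Gaussian stochastic process (GaSP) prior on the discrepancy $\delta$. Because $\theta$ and $\delta$ are confounded, the resulting estimate of $\theta$ depends on the kernel even in the limit \citep{tw16}. A target that does not depend on the kernel is
\begin{equation}
\tL=\argmin_{\theta\in\Theta}\int_\cX\{y^R(x)-f^M(x,\theta)\}^2\,\mathrm dx .
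\label{eq:target}
\end{equation}

The scaled Gaussian stochastic process (S-GaSP) of \citet{gw} tilts the prior toward discrepancies of small $L_2$ norm. It has a regularization parameter $\lambda$ and a scaling parameter $\lambda_z$. Suppose that the kernel and the discrepancy have smoothness $m>p/2$ in dimension $p$. \citet{gxw} proved that, with $\lambda=n^{-2m/(2m+p)}$ and $\lambda_z=\lambda^{-1/2}$, the predictive mean converges to $y^R$ and the estimate of $\theta$ converges to $\tL$, both at the rate $n^{-m/(2m+p)}$. This rate is minimax for prediction. For calibration it is slower than the rate $n^{-1/2}$ of other methods \citep{tw15,wong,tuo19,wang}, and we know of no later improvement. \citet{gxw} remark, without proof, that $n^{-1/2}$ may be attainable. They leave open the convergence of the discretized S-GaSP, which is the version used in computation.

In this work, we answer three questions. First, can the S-GaSP calibrate efficiently and predict optimally at once? It can, provided that $\lambda_z$ is increased and the fitted discrepancy is multiplied by $1+\lambda\lambda_z$ before predicting. Second, is this rescaling needed? It is. In the setting of \citet{gxw}, no deterministic tuning improves their calibration rate while the predictive mean stays minimax, and we find the whole curve of attainable pairs of rates. Third, how rough can the reality be? Smoothness $s>p/4$ with $s+m>p$ suffices for both optimal properties, whereas the earlier efficiency theorems reviewed in Section~\ref{sec:comparison} need $s>p/2$. When $m>p$, efficient calibration needs no smoothness of the reality at all. These thresholds cannot be lowered in general.

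This paper is organized as follows. Section~\ref{sec:sgasp} defines the estimators. Section~\ref{sec:convergence} gives the upper and lower bounds, and Section~\ref{sec:discrete} treats the discretized S-GaSP. Section~\ref{sec:comparison} compares the results with earlier work, and Section~\ref{sec:conclusion} lists what remains open. All proofs are in the supplementary materials that follow the references.

\section{The scaled Gaussian stochastic process}
\label{sec:sgasp}

Let $\cX=[0,1]^p$. We observe $y^F_i=y^R(x_i)+\epsilon_i$ for $i=1,\dots,n$, where $y^R\in L_2(\cX)$ and the $x_i$ are independent and uniform. The $\epsilon_i$ are i.i.d.\ and independent of the design, with mean zero and variance $\sigma_0^2\in(0,\infty)$. We write $Ph$ for the integral of $h$ and $P_nh$ for its sample average. The $L_2$ inner product and norm are $\ip\cdot\cdot$ and $\|\cdot\|$, and $\|h\|_n^2=P_nh^2$.

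\subsection{Orthogonal series representation and smoothness}

Let $K$ be a continuous kernel with $K(x,x)\le1$ and eigenvalues $\rho_1\ge\rho_2\ge\dots>0$, whose eigenfunctions $\phi_k$ form an orthonormal basis of $L_2(\cX)$. Put $h_k=\ip h{\phi_k}$. The reproducing kernel Hilbert space $\cH$ has the norm $\|h\|_\cH^2=\sum_kh_k^2/\rho_k$, and $\|h\|\le\|h\|_\infty\le\|h\|_\cH$. The S-GaSP is the GaSP with the same eigenfunctions and with eigenvalues $\rho_k/(1+\lambda_z\rho_k)$ \citep[Lemma 1]{gxw}. We use one condition on the kernel.
\begin{enumerate}[B1]
\item For some $m>p/2$ and all $\nu>0$, $\ \sup_x\sum_k\rho_k\phi_k^2(x)/(\rho_k+\nu)\le C\nu^{-p/(2m)}$.
\end{enumerate}
\citet{gxw} assume that $\rho_k\asymp k^{-2m/p}$ and that the $\phi_k$ are uniformly bounded, which implies B1. Call $K$ a \emph{Sobolev kernel} if $\cH=H^m(\cX)$ with equivalent norms, as for the isotropic Mat\'ern family \citep{wendland}. Sobolev kernels satisfy B1 whether or not their eigenfunctions are bounded. Indeed, the sum in B1 equals $\sup_hh^2(x)/(\|h\|^2+\nu\|h\|_\cH^2)$, so B1 follows from the interpolation inequality $\|h\|_\infty\le C\|h\|^{1-p/(2m)}\|h\|_{H^m}^{p/(2m)}$.

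Let $d=y^R-f^M(\cdot,\tL)$. For $h\in L_2(\cX)$ and $\nu>0$, define
\begin{equation}
h^\perp=\sum_k\frac{\nu}{\rho_k+\nu}h_k\phi_k,\qquad
\omega^2=\ip d{d^\perp}=\min_{h\in\cH}\{\|d-h\|^2+\nu\|h\|_\cH^2\}.
\end{equation}
For every $d$, we have $\omega\to0$ as $\nu\to0$. We say that $d$ has \emph{smoothness} $s\in(0,m]$ if $\omega\le C\nu^{s/(2m)}$ for $\nu\le1$. Smoothness $m$ means that $d\in\cH$. For a Sobolev kernel, the functions of smoothness $s$ include $H^s(\cX)$, over whose balls the minimax prediction rate is $n^{-s/(2s+p)}$ \citep{stone}.

\subsection{Joint estimation and the rescaled predictor}

By Lemma 3 of \citet{gxw}, the maximum likelihood estimator of $\theta$ and the predictive mean of the discrepancy are
\begin{equation}
(\hat\theta,\hat\delta)=\argmin_{\theta\in\Theta,\ \delta\in\cH}\ \|y^F-f^M(\cdot,\theta)-\delta\|_n^2+\lambda\|\delta\|_\cH^2+\lambda\lambda_z\|\delta\|^2 .
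\label{eq:krr}
\end{equation}
Our results hold for any measurable global minimizer. The tuning parameters $\lambda>0$ and $\lambda_z\ge0$ are deterministic sequences. Put
\[
\tau=\lambda\lambda_z,\qquad a=\frac\tau{1+\tau},\qquad b=1-a,\qquad \nu=b\lambda,\qquad \kappa=\frac{\nu^{-p/(2m)}}n .
\]
Here $a$ is the amount of shrinkage, $\nu$ is the effective regularization, and $\kappa$ bounds the effective dimension per observation. We study the predictive mean $\hat y$ and its rescaled version $\tilde y$:
\begin{equation}
\hat y=f^M(\cdot,\hat\theta)+\hat\delta,\qquad \tilde y=f^M(\cdot,\hat\theta)+(1+\lambda\lambda_z)\hat\delta .
\end{equation}
The upper bounds are proved in the range
\begin{equation}
\nu\to0,\qquad \kappa\log n\to0 .
\label{eq:range}
\end{equation}

\section{Convergence properties of the S-GaSP calibration}
\label{sec:convergence}

Write $\Delta_\theta=f^M(\cdot,\theta)-f^M(\cdot,\tL)$ and $t=\theta-\tL$. The conditions on the model are as follows.
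\begin{enumerate}[B1]
\setcounter{enumi}{1}
\item $\Theta$ is compact, and $\tL$ is an interior point and the unique solution of \eqref{eq:target}. As $t\to0$, $\|y^R-f^M(\cdot,\theta)\|^2=\|d\|^2+t^TVt+o(|t|^2)$ with $V$ positive definite.
\item $f^M(x,\cdot)$ is continuous for each $x$, and $\|\Delta_\theta\|_\cH\le C|t|$ on $\Theta$. There is a vector of functions $g$ with $\|\Delta_\theta-t^Tg\|=o(|t|)$.
\item $\|\Delta_\theta-t^Tg\|_\cH\le C|t|^2$ on $\Theta$.
\end{enumerate}
For compact $\Theta$ and a model with the derivatives presupposed there, Assumptions A1 to A6 of \citet{gxw} imply B1 to B3 and $d\in\cH$. Condition B4 is extra, and is used only where stated. Under B2 and B3, the components of $g$ lie in $\cH$, being $L_2$ limits of bounded sequences in $\cH$, and $\ip dg=0$.

\subsection{Convergence to the reality}

\begin{theorem}
\label{thm:pred}
Assume B1 to B3 and \eqref{eq:range}. For any $\lambda_z\ge0$,
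\begin{align*}
\|\tilde y-y^R\|&=O_p(\omega+\sqrt\nu+\sqrt\kappa),\\
\|\hat y-y^R\|&=a\|y^R-f^M(\cdot,\hat\theta)\|+O_p(\omega+\sqrt\nu+\sqrt\kappa).
\end{align*}
\end{theorem}

If $d$ has smoothness $s$ and $\nu\asymp n^{-2m/(2s+p)}$, then $\tilde y$ attains the rate $n^{-s/(2s+p)}$ whatever the scaling parameter. The predictive mean has an additional error of at least $a\|d\|$.

\subsection{Convergence of calibration parameters}

We call $\hat\theta$ \emph{efficient} if
\begin{equation}
\hat\theta-\tL=V^{-1}P_n[\epsilon g]+o_p(n^{-1/2}).
\label{eq:eff}
\end{equation}
Then $\sqrt n(\hat\theta-\tL)$ converges to $N(0,\sigma_0^2V^{-1}P[gg^T]V^{-1})$. For Gaussian noise this is the semiparametric bound \citep{tw15}.

\begin{theorem}
\label{thm:cal}
Assume B1 to B3, \eqref{eq:range} and $\lambda_z\to\infty$. Let
\[
\varrho=\tau^{-1}\sqrt\nu\,(\omega+\sqrt\kappa)+\kappa(a+\omega).
\]
\begin{enumerate}[(i)]
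\item We have $\hat\theta-\tL=O_p(n^{-1/2}+\varrho)$. If $\varrho=o(n^{-1/2})$, then
\[
\hat\theta-\tL=V^{-1}P_n[(\epsilon+ad)g]+o_p(n^{-1/2}).
\]
\item If B4 holds and $\varrho\to0$, then
\[
\hat\theta-\tL=V^{-1}\{P_n[(\epsilon+ad)g]+\beta\}+o_p(n^{-1/2}+|\beta|)+O_p(\varrho'),
\]
where $\beta=\tau^{-1}\ip d{g^\perp}$ and $\varrho'=\tau^{-1}\sqrt\nu\,(n^{-1/2}+\omega\sqrt\kappa)+\kappa(a+\omega)$.
\end{enumerate}
\end{theorem}

In the setting of \citet{gxw}, this describes the role of $\lambda_z$ exactly.

\begin{corollary}
\label{cor:smooth}
Assume B1 to B3 and $d\in\cH$. Let $\lambda\asymp n^{-2m/(2m+p)}$, $\lambda_z\to\infty$ and $\lambda\lambda_z=O(1)$. Then $\|\tilde y-y^R\|=O_p(n^{-m/(2m+p)})$ and $\hat\theta-\tL=O_p(n^{-1/2}+\lambda_z^{-1})$. The estimator is efficient if
\begin{equation}
\lambda_z/\sqrt n\to\infty\quad\text{and}\quad\lambda\lambda_z\to0 .
\label{eq:window}
\end{equation}
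Under B4,
\[
\hat\theta-\tL=V^{-1}\Big\{P_n[(\epsilon+ad)g]+\frac b{\lambda_z}\ip dg_\cH\Big\}+o_p(n^{-1/2}+\lambda_z^{-1}).
\]
If moreover $\ip dg_\cH\ne0$ and $dg\not\equiv0$, then \eqref{eq:window} is also necessary for efficiency.
\end{corollary}

Condition \eqref{eq:window} can always be met because $m>p/2$. The condition $\ip dg_\cH\ne0$ says that $\tL$ is not a stationary point of $\|y^R-f^M(\cdot,\theta)\|_\cH^2$, the criterion targeted by GaSP calibration. Under B4, the tuning of \citet{gxw} gives $n^{m/(2m+p)}(\hat\theta-\tL)\to V^{-1}\ip dg_\cH$ in probability. Their calibration error is therefore, to first order, a deterministic bias.

The next corollary goes beyond their smoothness assumption.

\begin{corollary}
\label{cor:rough}
Assume B1 to B3.
\begin{enumerate}[(i)]
\item Let $d$ have smoothness $s$, with $s>p/4$ and $s+m>p$. Take $\lambda=n^{-2m/(2s+p)}$ and $\lambda\lambda_z=n^{-\gamma}$, where
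\[
\frac{\max(p-2s,0)}{2(2s+p)}<\gamma<\frac{2m-p}{2(2s+p)} .
\]
Then $\hat\theta$ is efficient and $\|\tilde y-y^R\|=O_p(n^{-s/(2s+p)})$. If $m>s+p/2$, the choice $\gamma=s/(2s+p)$ is allowed, and $\hat y$ then has this rate too.
\item Let $m>p$. Take $\lambda=n^{-\gamma}$ with $1<\gamma<m/p$, and $\lambda\lambda_z=1/\log n$. Then $\hat\theta$ is efficient, with no condition on $d$ beyond $d\in L_2(\cX)$.
\end{enumerate}
\end{corollary}

For instance, when $p=1$ and $K$ is any Sobolev kernel, part (i) covers piecewise smooth realities with jumps, for which $s=1/2$.

\subsection{Lower bounds}
\label{sec:lower}

We first show what is lost by predicting with $\hat y$. The lower bounds in the next theorem do not assume \eqref{eq:range} or any other restriction on the tuning.

\begin{theorem}
\label{thm:frontier}
Let $0<s\le m$ and $1/6<\alpha\le s/(2s+p)$. Define
\[
\vartheta=\min\Big\{\frac12,\ \frac{(1-2\alpha)(s+m)}p-\alpha\Big\}.
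\]
\begin{enumerate}[(i)]
\item Assume B1 to B4, and let $d$ have smoothness $s$. With $\lambda=n^{-2m(1-2\alpha)/p}$ and $\lambda\lambda_z=n^{-\alpha}$,
\[
\|\hat y-y^R\|=O_p(n^{-\alpha}),\qquad\hat\theta-\tL=O_p(n^{-\vartheta}).
\]
\end{enumerate}
Suppose now that $K$ is a Sobolev kernel, the noise is Gaussian, and $\vartheta<1/2$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item Let $s=m$. Take any model and reality satisfying B2 to B4, with $d\in\cH$ and $\ip dg_\cH\ne0$. No sequence $(\lambda,\lambda_z)$ gives both $\|\hat y-y^R\|=O_p(n^{-\alpha})$ and $\hat\theta-\tL=o_p(n^{-\vartheta})$.
\item Let $s<m$. There are a linear model and two realities, satisfying B2 to B4 with $d$ of smoothness $s$, such that no sequence $(\lambda,\lambda_z)$ gives $\|\hat y-y^R\|=O_p(n^{-\alpha})$ and $\hat\theta-\tL=o_p(n^{-\vartheta}/\log n)$ for both.
\end{enumerate}
\end{theorem}

At the minimax exponent $\alpha=s/(2s+p)$, we have $\vartheta=\min\{1/2,m/(2s+p)\}$. Thus, for $s>p/4$, a minimax predictive mean and root-$n$ calibration can be guaranteed together if and only if $m\ge s+p/2$. For $s=m$ this fails, and the two rates of \citet{gxw} cannot be improved by any tuning that preserves the prediction rate. In that case root-$n$ calibration limits the predictive mean to the exponent $\alpha=(4m-p)/(8m+2p)$, which exceeds $1/6$.

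\begin{example}
Take the exponential kernel on $[0,1]$ and $d\in\cH$, so that $s=m=p=1$. The choice $\lambda=n^{-2/3}$, $\lambda_z=n^{1/3}$ of \citet{gxw} gives the rate $n^{-1/3}$ in both tasks. For the predictive mean, $\vartheta=\min\{1/2,2-5\alpha\}$, so root-$n$ calibration slows it to $n^{-3/10}$. With $\lambda=n^{-2/3}$ and $\lambda_z=n^{7/12}$, the calibration is efficient and $\tilde y$ keeps the rate $n^{-1/3}$.
\end{example}

One would like Corollary~\ref{cor:rough} to hold for all $s>0$ and $m>p/2$. This is false. The term $\kappa(a+\omega)$ in Theorem~\ref{thm:cal} can be a true bias, which comes from the interaction of each observation with itself.

\begin{theorem}
\label{thm:counter}
Let $p=1$, $m>1/2$ and $0<s<1/2$. There is a kernel with $\rho_k\asymp k^{-2m}$ and uniformly bounded eigenfunctions, and there are two pairs of a model and a reality satisfying B2 to B4 with $d$ of smoothness $s$, with the following property. For every sequence $(\lambda,\lambda_z)$ satisfying \eqref{eq:range}, $\hat\theta$ fails to be efficient for at least one pair if either
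\begin{enumerate}[(i)]
\item $\nu\asymp n^{-2m/(2s+1)}$, and $s\le1/4$ or $s+m<1$; or
\item $m+2s<1$.
\end{enumerate}
\end{theorem}

Part (i) shows that both thresholds in Corollary~\ref{cor:rough}(i) are sharp at the regularization used for optimal prediction. Part (ii), with $s$ small, shows that the threshold $m>p$ in Corollary~\ref{cor:rough}(ii) cannot be lowered within the range \eqref{eq:range}.

\section{Discretized scaled Gaussian stochastic process}
\label{sec:discrete}

The discretized S-GaSP of \citet[Section 4]{gxw} replaces $\|\delta\|^2$ by $\|\delta\|_n^2$ in \eqref{eq:krr}. Define $\hat\theta$, $\hat y$ and $\tilde y$ from this criterion.

\begin{theorem}
\label{thm:discrete}
Theorems~\ref{thm:pred} and~\ref{thm:frontier} hold for the discretized S-GaSP. Theorem~\ref{thm:cal} holds with $P_n[(\epsilon+d)g]$ in place of $P_n[(\epsilon+ad)g]$, and with $\kappa(a+\omega)$ deleted from $\varrho$ and $\varrho'$. In particular, assume B1 to B3 and let $d$ have any smoothness $s\in(0,m]$. With $\lambda=n^{-2m/(2s+p)}$ and $\lambda_z=1/\lambda$, we have $\|\tilde y-y^R\|=O_p(n^{-s/(2s+p)})$, and
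\[
\sqrt n(\hat\theta-\tL)\ \text{ converges to }\ N\big(0,\ V^{-1}P[(\sigma_0^2+d^2)gg^T]V^{-1}\big).
\]
\end{theorem}

Discretization therefore gives both optimal rates over the whole range of smoothness. Its cost is efficiency, since the limiting covariance is that of least squares.

\section{Comparison between different calibration approaches}
\label{sec:comparison}

The $L_2$ calibration of \citet{tw15} and the least squares calibration of \citet{wong} reach the rate $n^{-1/2}$ in two steps, and the former is efficient. Among joint estimators, the closest results are those of \citet{tuo19} and \citet{wang}. The projected kernel calibration of \citet{tuo19} combines minimax prediction with efficiency at a suitable local minimizer, and \citet{wang} adds a penalty to remove its spurious minima. Both use a kernel that changes with $\theta$, and both assume noise with exponential moments. These efficiency theorems place the reality in a space of smoothness greater than $p/2$. \citet{zw} also treat a reality drawn from a Gaussian process, for which they obtain the rate $n^{-1/2}$.

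Corollary~\ref{cor:rough} gives efficiency and minimax prediction for the global minimizer of one criterion with a fixed base kernel. It needs only a finite noise variance, and it allows smoothness below $p/2$. On the other hand, B3 requires the increments of the model to be smooth in $x$, whereas \citet{zw} allow some rougher models.

Several ideas in the proofs come from earlier work. The operator method and a condition like B1 are standard for kernel ridge regression, and for ordinary kernel ridge regression the rates in Theorem~\ref{thm:pred} are essentially known \citep{fs,zlll}. \citet{tz} study linear functionals of that estimator for a truth in $\cH$. Attaining a nonparametric rate and efficiency with one fit is the plug-in property of \citet{br}. The bias in Theorem~\ref{thm:counter} is the own-observation bias of \citet{nr}, who remove it by cross-fitting. Functions that vanish on the design are a classical tool for lower bounds in quadrature \citep{novak}, and \citet{lzl} bound the variance of kernel regression from below for small regularization.

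\section{Concluding remarks}
\label{sec:conclusion}

The scaling parameter has two separate effects. It reduces the calibration bias to order $1/\lambda_z$ when $d\in\cH$, and it shrinks the fitted discrepancy by the factor $1/(1+\lambda\lambda_z)$. The second effect causes the trade-off in Theorem~\ref{thm:frontier}, and rescaling removes it at no computational cost.

Several questions remain. We do not treat tuning parameters estimated from the data, or the posterior distribution. Theorem~\ref{thm:frontier}(iii) leaves a logarithmic gap. Theorem~\ref{thm:counter} uses a nonstationary kernel in one dimension and does not settle the boundary cases $s+m=p$ and $m=p$. For Mat\'ern kernels, the range in Corollary~\ref{cor:rough} may be wider.

\begin{thebibliography}{99}
\bibitem[Bickel and Ritov(2003)]{br} Bickel, P. J. and Ritov, Y. (2003). Nonparametric estimators which can be ``plugged-in''. \emph{Ann. Statist.}, 31:1033--1053.
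\bibitem[Fischer and Steinwart(2020)]{fs} Fischer, S. and Steinwart, I. (2020). Sobolev norm learning rates for regularized least-squares algorithms. \emph{J. Mach. Learn. Res.}, 21(205).
\bibitem[Gu and Wang(2018)]{gw} Gu, M. and Wang, L. (2018). Scaled Gaussian stochastic process for computer model calibration and prediction. \emph{SIAM/ASA J. Uncertain. Quantif.}, 6:1555--1583.
\bibitem[Gu et al.(2018)]{gxw} Gu, M., Xie, F., and Wang, L. (2018). A theoretical framework of the scaled Gaussian stochastic process in prediction and calibration. arXiv:1807.03829.
\bibitem[Kennedy and O'Hagan(2001)]{ko} Kennedy, M. C. and O'Hagan, A. (2001). Bayesian calibration of computer models. \emph{J. R. Stat. Soc. B}, 63:425--464.
\bibitem[Li et al.(2023)]{lzl} Li, Y., Zhang, H., and Lin, Q. (2023). Kernel interpolation generalizes poorly. arXiv:2303.15809.
\bibitem[Newey and Robins(2018)]{nr} Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.
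\bibitem[Novak(1988)]{novak} Novak, E. (1988). \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}. Springer.
\bibitem[Stone(1982)]{stone} Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.}, 10:1040--1053.
\bibitem[Tropp(2012)]{tropp} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12:389--434.
\bibitem[Tuo(2019)]{tuo19} Tuo, R. (2019). Adjustments to computer models via projected kernel calibration. \emph{SIAM/ASA J. Uncertain. Quantif.}, 7:553--578.
\bibitem[Tuo and Wu(2015)]{tw15} Tuo, R. and Wu, C. F. J. (2015). Efficient calibration for imperfect computer models. \emph{Ann. Statist.}, 43:2331--2352.
\bibitem[Tuo and Wu(2016)]{tw16} Tuo, R. and Wu, C. F. J. (2016). A theoretical framework for calibration in computer models: parametrization, estimation and convergence properties. \emph{SIAM/ASA J. Uncertain. Quantif.}, 4:767--795.
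\bibitem[Tuo and Zou(2024)]{tz} Tuo, R. and Zou, L. (2024). Asymptotic theory for linear functionals of kernel ridge regression. arXiv:2403.04248.
\bibitem[Wang(2021)]{wang} Wang, Y. (2021). Penalized projected kernel calibration for computer models. arXiv:2103.00807.
\bibitem[Wendland(2005)]{wendland} Wendland, H. (2005). \emph{Scattered Data Approximation}. Cambridge University Press.
\bibitem[Wong et al.(2017)]{wong} Wong, R. K. W., Storlie, C. B., and Lee, T. C. M. (2017). A frequentist approach to computer model calibration. \emph{J. R. Stat. Soc. B}, 79:635--648.
\bibitem[Zhang et al.(2023)]{zlll} Zhang, H., Li, Y., Lu, W., and Lin, Q. (2023). On the optimality of misspecified kernel ridge regression. arXiv:2305.07241.
\bibitem[Zhang and Wang(2024)]{zw} Zhang, Q. and Wang, W. (2024). Sobolev calibration of imperfect computer models. arXiv:2404.00630.
\end{thebibliography}

\newpage
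\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\Large Supplementary materials\end{center}

Section~\ref{sup:background} expands the profile loss. Section~\ref{sup:upper} proves the upper bounds, Section~\ref{sup:lower} the lower bounds, and Section~\ref{sup:discrete} the result for the discretized S-GaSP. Constants do not depend on $n$ or on the tuning. We identify a function with its vector of values on the design when needed, and write $e=d+\epsilon$ and $\hat t=\hat\theta-\tL$.

\section{Background: the profile loss}
\label{sup:background}

For $r\in\mathbb R^n$, let $Sr$ minimize $\|r-\delta\|_n^2+\tau\|\delta\|^2+\lambda\|\delta\|_\cH^2$ over $\delta\in\cH$. The map $S$ is linear, and is characterized by
\begin{equation}
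P_n[(r-Sr)h]=\tau\ip{Sr}h+\lambda\ip{Sr}h_\cH\qquad(h\in\cH).
\label{eq:normal}
\end{equation}
The form $B(r,r')=P_n[(r-Sr)r']$ is symmetric, and $B(r,r)$ is the minimum value. Hence $\hat\theta$ minimizes
\begin{equation}
\ell(\theta)=B(e-\Delta_\theta,e-\Delta_\theta)-B(e,e)=-2B(e,\Delta_\theta)+B(\Delta_\theta,\Delta_\theta).
\label{eq:profile}
\end{equation}

Give $\cH$ the inner product $\ip hu_\nu=\ip hu+\nu\ip hu_\cH$. Its reproducing kernel is $\Phi_x=\sum_k\rho_k\phi_k(x)\phi_k/(\rho_k+\nu)$, and B1 says that $\|\Phi_x\|_\nu^2=\Phi_x(x)\le Cn\kappa$. For $h\in L_2(\cX)$, put
\[
Ah=h-h^\perp=P[h\Phi],\qquad\bar h=ah+bh^\perp=h-bAh .
\]
Then $\ip{Ah}u_\nu=\ip hu$ for $u\in\cH$. For $h\in\cH$, we have $\ip{h^\perp}u_\nu=\nu\ip hu_\cH$. The series expansions give
\begin{equation}
\|d^\perp\|\le\omega,\qquad\|h^\perp\|_\nu\le\sqrt\nu\,\|h\|_\cH,\qquad|\ip d{h^\perp}|\le\omega\sqrt\nu\,\|h\|_\cH .
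\label{eq:perp}
\end{equation}
Define the self-adjoint operator $D$ by $\ip{Dh}u_\nu=(P_n-P)[hu]$, and let $\|D\|$ be its operator norm for $\|\cdot\|_\nu$.

\begin{lemma}
\label{lem:conc}
Under B1 and \eqref{eq:range}, $\|D\|=o_p(1)$.
\end{lemma}

\begin{proof}
We use the matrix Bernstein inequality \citep[Theorem 1.4]{tropp}. If $X_i$ are independent centered symmetric $J\times J$ matrices with $\|X_i\|\le R$ and $\|\sum\E X_i^2\|\le v$, then $\|\sum X_i\|\ge u$ has probability at most $2J\exp\{-u^2/(2v+2Ru/3)\}$.

Write $D=n^{-1}\sum_i(\Phi_{x_i}\otimes\Phi_{x_i}-A)$, where $0\le A\le I$. Let $\Pi$ project onto the span of $\phi_1,\dots,\phi_J$. The inequality applies to $\Pi D\Pi$ with $R,v\le C\kappa$. So $\|\Pi D\Pi\|=o_p(1)$ whenever $J$ is at most a fixed power of $n$. Integrating B1 with $\nu=\rho_k$ gives $k/2\le C\rho_k^{-p/(2m)}$, that is, $\rho_k\le Ck^{-2m/p}$. Hence, in Hilbert--Schmidt norm,
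\[
\E\|D-\Pi D\Pi\|_{HS}^2\le\frac2nP\big[\|\Phi\|_\nu^2\,\|(I-\Pi)\Phi\|_\nu^2\big]\le C\kappa\nu^{-1}J^{1-2m/p}.
\]
Since $\nu^{-1}\le n^{2m/p}$ eventually, this tends to zero when $J$ is a large enough power of $n$.
\end{proof}

Whenever \eqref{eq:range} holds, we work on the event $\|D\|\le1/2$, which depends only on the design. Put $Q=(I+bD)^{-1}$, so that $\|Q\|\le2$. Define
\[
\xi_1=P_n[\epsilon\Phi],\qquad\xi_2=(P_n-P)[\bar d\,\Phi],\qquad w=Q(\xi_1+\xi_2),
\]
and the following linear functionals on $\cH$:
\begin{gather*}
G(h)=P_n[\epsilon h]+a(P_n-P)[dh],\\
U(h)=(P_n-P)[d^\perp h]-\ip w{Dh}_\nu,\qquad W(h)=\ip w{h^\perp}_\nu .
\end{gather*}

\begin{lemma}
\label{lem:identity}
For $h\in\cH$, we have $Se=b(Ad+w)$ and $Sh=b(Ah+QD\bar h)$. Moreover,
\begin{align}
B(e,h)&=a\ip dh+aG(h)+abU(h)+b\{\ip d{h^\perp}+W(h)\},\label{eq:lin}\\
B(h,h)&=\ip h{\bar h}+\ip{QD\bar h}{\bar h}_\nu=a\|h\|^2+O(\nu+a\|D\|)\|h\|_\cH^2 .\label{eq:quad}
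\end{align}
\end{lemma}

\begin{proof}
Write $Sr=bv_r$. Since $\tau b=a$ and $\lambda b=\nu$, equation \eqref{eq:normal} becomes $(I+bD)v_r=P_n[r\Phi]$. Subtracting $(I+bD)Ad$ or $(I+bD)Ah$ gives the formulas for $Se$ and $Sh$. Equation \eqref{eq:normal} also gives
\[
B(r,h)=a\ip{v_r}h+\nu\ip{v_r}h_\cH=\ip{v_r}{\bar h}_\nu .
\]
With $r=h$ this is \eqref{eq:quad}, because $\|\bar h\|_\nu\le C(a+\sqrt\nu)\|h\|_\cH$ by \eqref{eq:perp}. With $r=e$ it reads $B(e,h)=\ip d{\bar h}+\ip w{\bar h}_\nu$. Finally, $w=\xi_1+\xi_2-bDw$ implies $\ip wh_\nu=G(h)+bU(h)$, and \eqref{eq:lin} follows.
\end{proof}

Let $\|F\|_*=\sup\{|F(h)|:\|h\|_\cH\le1\}$.

\begin{lemma}
\label{lem:bounds}
Under B1 and \eqref{eq:range}, $\|w\|_\nu$ and $\sup_{\|h\|_\cH\le1}\|Dh\|_\nu$ are $O_p(\sqrt\kappa)$, and
\[
\|G\|_*=O_p(n^{-1/2}),\quad\|U\|_*=o_p(n^{-1/2})+O_p(\kappa(a+\omega)),\quad\|W\|_*=O_p(\sqrt{\nu\kappa}).
\]
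For each fixed $h\in\cH$,
\begin{equation}
W(h)=O_p\big(\sqrt{\nu/n}+\sqrt{\nu\kappa}\,(a+\omega)\big).
\label{eq:Wfixed}
\end{equation}
For any $\varepsilon_n\to0$, $\sup\{|G(h)|:\|h\|_\cH\le1,\ \|h\|\le\varepsilon_n\}=o_p(n^{-1/2})$.
\end{lemma}

\begin{proof}
The functions $\psi_k=\sqrt{\rho_k}\phi_k$ form an orthonormal basis of $\cH$ with $\sum_k\psi_k^2\le1$, and $\|F\|_*^2=\sum_kF(\psi_k)^2$. Second moments of sums of independent centered terms give
\[
\|\xi_1\|_\nu=O_p(\sqrt\kappa),\qquad\|\xi_2\|_\nu=O_p(\sqrt\kappa(a+\omega)),\qquad\sum_k\|D\psi_k\|_\nu^2=O_p(\kappa).
\]
In the same way, $\|G\|_*=O_p(n^{-1/2})$, and $h\mapsto(P_n-P)[d^\perp h]$ has norm $O_p(\omega n^{-1/2})$. With \eqref{eq:perp}, this proves the claims about $w$, $Dh$, $\|G\|_*$ and $\|W\|_*$.

If $u\in\cH$ depends only on the design, then
\[
\E\big[\ip{Q\xi_1}u_\nu^2\mid x_1,\dots,x_n\big]=\sigma_0^2\|Qu\|_n^2/n\le C\|u\|_\nu^2/n .
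\]
Taking $u=D\psi_k$ and summing over $k$ shows that $h\mapsto\ip{Q\xi_1}{Dh}_\nu$ has norm $O_p(\sqrt{\kappa/n})$. Taking $u=h^\perp$ gives the first term in \eqref{eq:Wfixed}. The parts of $U$ and $W$ that involve $\xi_2$ are bounded by the Cauchy--Schwarz inequality.

For the last claim, use
\[
|G(h)|\le\|h\|\Big\{\sum_{k\le J}G(\phi_k)^2\Big\}^{1/2}+\|h\|_\cH\Big\{\sum_{k>J}G(\psi_k)^2\Big\}^{1/2}.
\]
The first sum is $O_p(1/n)$ for fixed $J$. The second has mean at most $n^{-1}P[(\sigma_0^2+d^2)\sum_{k>J}\psi_k^2]$, and this integral tends to zero as $J\to\infty$ by dominated convergence.
\end{proof}

We will also use that $\sqrt{\nu\kappa}=\nu^{1/2-p/(4m)}n^{-1/2}=o(n^{-1/2})$.

\section{Proof for Sections 3.1 and 3.2}
\label{sup:upper}

\begin{proof}[Proof of Theorem~\ref{thm:pred}]
Put $h=\Delta_{\hat\theta}$, which is bounded in $\cH$. Since $\hat\delta=S(e-h)$, Lemma~\ref{lem:identity} gives
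\[
\tilde y-y^R=w-d^\perp+h^\perp-QD\bar h .
\]
We have $\|D\bar h\|_\nu\le\|Dh\|_\nu+\|h^\perp\|_\nu$. The first claim now follows from \eqref{eq:perp} and Lemma~\ref{lem:bounds}, whose bounds are uniform over such $h$. The second follows from $\hat y-y^R=b(\tilde y-y^R)-a\{y^R-f^M(\cdot,\hat\theta)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
Let $M(t)=\|y^R-f^M(\cdot,\theta)\|^2-\|d\|^2$. It is continuous by B3, so B2 gives $M(t)\ge c|t|^2$ on $\Theta$. Put
\[
L(h)=G(h)+bU(h)+\tau^{-1}\{\ip d{h^\perp}+W(h)\}.
\]
By \eqref{eq:perp} and Lemma~\ref{lem:bounds}, $\|L-G\|_*=O_p(\varrho)+o_p(n^{-1/2})$. Since $\nu/a=1/\lambda_z\to0$, equations \eqref{eq:profile}, \eqref{eq:lin} and \eqref{eq:quad} give, uniformly on $\Theta$,
\begin{equation}
\ell(\theta)/a=M(t)-2L(\Delta_\theta)+o_p(1)|t|^2 .
\label{eq:master}
\end{equation}

(i) As $\ell(\hat\theta)\le0$, we have $|\hat t|\le C\|L\|_*$ with probability tending to one. This is the stated rate. Now let $\varrho=o(n^{-1/2})$. For any fixed $R$, uniformly over $|t|\le Rn^{-1/2}$, B3 and the last claim of Lemma~\ref{lem:bounds} give $L(\Delta_\theta)=t^TG(g)+o_p(1/n)$. With $t^*=V^{-1}G(g)$, on this ball
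\[
\ell(\theta)/a=(t-t^*)^TV(t-t^*)-t^{*T}Vt^*+o_p(1/n).
\]
Both $\hat t$ and $t^*$ are $O_p(n^{-1/2})$, and $\tL$ is interior. Comparing the values at $\hat t$ and $t^*$ gives $\hat t-t^*=o_p(n^{-1/2})$. Finally, $G(g)=P_n[(\epsilon+ad)g]$ because $\ip dg=0$.

(ii) Here $\|L\|_*=o_p(1)$. By B4, we may replace $L(\Delta_\theta)$ in \eqref{eq:master} by $t^TZ$, where $Z=L(g)=o_p(1)$. Thus $|\hat t|\le C|Z|$ with probability tending to one, and comparison with $V^{-1}Z$ gives $\hat t=V^{-1}Z+o_p(1)|Z|$. By Lemma~\ref{lem:bounds} and $a/\tau\le1$, we have $Z=G(g)+\beta+o_p(n^{-1/2})+O_p(\varrho')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Here $b\asymp1$, $\omega\lesssim\sqrt\nu$, $\kappa\asymp\nu=o(n^{-1/2})$ and $\nu/\tau=b/\lambda_z$. So $\varrho=O(\lambda_z^{-1})+o(n^{-1/2})$. Since $n\nu\to\infty$, also $\varrho'=o(\lambda_z^{-1}+n^{-1/2})$. By dominated convergence, $\ip d{g^\perp}/\nu\to\ip dg_\cH$. Theorems~\ref{thm:pred} and~\ref{thm:cal} give everything except necessity. For that, efficiency forces
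\[
a\sqrt nP_n[dg]+\sqrt n\,\lambda_z^{-1}\{b\ip dg_\cH+o_p(1)\}=o_p(1).
\]
The limit of $\sqrt nP_n[dg]$ is a centered normal vector that is not identically zero. Passing to subsequences shows that $a\to0$ and $\sqrt n/\lambda_z\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rough}]
In both parts, \eqref{eq:range} holds, $\lambda_z\to\infty$ and $a\to0$. In (i), $\omega$, $\sqrt\nu$ and $\sqrt\kappa$ are $O(n^{-s/(2s+p)})$, and
\[
\varrho\lesssim n^{\gamma-(s+m)/(2s+p)}+n^{-\gamma-2s/(2s+p)}+n^{-3s/(2s+p)}=o(n^{-1/2}).
\]
In (ii), $\varrho\lesssim n^{-\gamma/2}\log n+n^{\gamma p/(2m)-1}=o(n^{-1/2})$. Apply Theorems~\ref{thm:pred} and~\ref{thm:cal}(i).
\end{proof}

\section{Proof for Section \ref{sec:lower}}
\label{sup:lower}

We need three lemmas. The first bounds the calibration error from below, the second constructs a difficult problem, and the third shows which tunings can predict well.

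\begin{lemma}
\label{lem:score}
Assume B1 to B4 and \eqref{eq:range}. Let $z=B(e,g)$ and $\Gamma=a+\nu+\sqrt\nu(\omega+\sqrt\kappa)$. Then $|z|\le O_p(\Gamma)\,|\hat t|$, and
\begin{equation}
z=b\ip d{g^\perp}+O_p\big(an^{-1/2}+a\kappa(a+\omega)+\sqrt{\nu/n}+\omega\sqrt{\nu\kappa}\big).
\label{eq:z}
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:z} follows from \eqref{eq:lin}, Lemma~\ref{lem:bounds} and $\ip dg=0$. The same results and \eqref{eq:quad} show that $\|B(e,\cdot)\|_*$ and $\sup_{\|h\|_\cH\le1}B(h,h)$ are $O_p(\Gamma)$. By B3 and B4, there is a random $\hat\Gamma=O_p(\Gamma)$ with $|\ell(\theta)+2t^Tz|\le\hat\Gamma|t|^2$ on $\Theta$. Since $|z|=O_p(\Gamma)$, we may enlarge $\hat\Gamma$ so that $\tL+z/\hat\Gamma\in\Theta$. Comparing $\hat\theta$ with this point gives
\[
-2|\hat t||z|-\hat\Gamma|\hat t|^2\le-|z|^2/\hat\Gamma ,
\]
and hence $\hat\Gamma|\hat t|\ge(\sqrt2-1)|z|$.
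\end{proof}

Below we write $\zeta=\nu^{(s+m)/(2m)}$.

\begin{lemma}
\label{lem:pair}
Let $\rho_k\asymp k^{-2m/p}$ and $0<s<m$. There are $g\in\cH$ and $d$ of smoothness $s$ such that $\ip dg=0$ and $\ip d{g^\perp}\gtrsim\zeta/\log(1/\nu)$ as $\nu\to0$. The model $f^M=\theta g$ on $\Theta=[-1,1]$, with $y^R=d$, satisfies B2 to B4.
\end{lemma}

\begin{proof}
Take $g_k=(\rho_k/k)^{1/2}/\log(k+1)$, so that $g\in\cH$. Take $d_k=\rho_k^{s/(2m)}k^{-1/2}$ for $k\ge2$, and choose $d_1$ so that $\ip dg=0$. With $J=\nu^{-p/(2m)}$,
\[
\omega^2\lesssim\nu\sum_{k\le J}k^{2(m-s)/p-1}+\sum_{k>J}k^{-2s/p-1}\lesssim\nu^{s/m}.
\]
In the series for $\ip d{g^\perp}$, the first term is $O(\nu)$ and the others are positive. Those with $J\le k\le2J$ sum to at least $c\zeta/\log(1/\nu)$, which dominates $\nu$. The last claim is immediate, with $\tL=0$ and $V=\|g\|^2$.
\end{proof}

For a Sobolev kernel we use bump functions. Fix a smooth nonzero $\varphi\ge0$ with compact support in $(0,1)^p$. Divide $\cX$ into $N^p$ equal cubes, and let $\mathcal V_N$ be spanned by the rescaled copies of $\varphi$ on these cubes. Scaling for integer orders, followed by interpolation, gives
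\begin{equation}
\|h\|_\cH\le CN^m\|h\|\qquad(h\in\mathcal V_N).
\label{eq:bump}
\end{equation}
By the min--max principle, $\rho_k\gtrsim k^{-2m/p}$. With the upper bound in the proof of Lemma~\ref{lem:conc}, Sobolev kernels therefore satisfy the hypothesis of Lemma~\ref{lem:pair}.

Write $\ip hu_z=\ip hu_\cH+\lambda_z\ip hu$. For $h\in\cH$, applying \eqref{eq:normal} with the test function $h-Sh$ gives, for all tunings,
\begin{equation}
\|h-Sh\|_n^2+\lambda\|h-Sh\|_z^2=\lambda\ip h{h-Sh}_z\le\lambda\|h\|_z^2 .
\label{eq:energy}
\end{equation}
Since $(1+\lambda_z)\|u\|^2\le\|u\|_z^2\le(1+\lambda_z)\|u\|_\cH^2$ for $u\in\cH$, it follows that
\begin{equation}
\|h-Sh\|\le\|h\|_\cH .
\label{eq:contract}
\end{equation}

\begin{lemma}
\label{lem:tuning}
Let $K$ be a Sobolev kernel, let the noise be Gaussian, and let $0\ne d\in\cH$. Put $\eta=n^{-\alpha}$ with $0<\alpha<1/2$. If $\|Se-d\|=O_p(\eta)$, then $\lambda+\tau=O(\eta)$ and $\kappa=O(\eta^2)$.
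\end{lemma}

\begin{proof}
Let $u=d-Sd$. Replacing $\epsilon$ by $-\epsilon$ does not change the law of the data, so both $\|u\|$ and $\|S\epsilon\|$ are $O_p(\eta)$. By \eqref{eq:energy}, $\|u\|_\cH^2\le\|d\|_\cH\|u\|_\cH+\lambda_z\|d\|\|u\|$. Hence
\begin{equation}
\|u\|_\cH^2=O_p(1+\lambda_z\eta).
\label{eq:uH}
\end{equation}
Put $\mu=(n^{-1}\log^2n)^{2m/p}$, so that $\sqrt\mu=o(\eta)$. Apply Lemma~\ref{lem:conc} with $\mu$ in place of $\nu$. With probability tending to one, every $h\in\cH$ satisfies
\begin{equation}
\|h\|_n^2\le2\|h\|^2+\mu\|h\|_\cH^2,\qquad\|h\|^2\le2\|h\|_n^2+\mu\|h\|_\cH^2 .
\label{eq:sampling}
\end{equation}

\emph{Step 1: $\mu\lambda_z\to0$.} The function $d$ is continuous, so on some open set it has constant sign and $|d|\ge c$. Choose $N\asymp n^{1/p}$ such that at least $2n$ cubes lie in this set. At least $n$ of them have no design point in their interior. The sum of the bumps on $n$ such cubes, with a suitable sign, is a function $\chi$ that vanishes on the design and satisfies
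\[
\ip d\chi\ge c',\qquad\|\chi\|\le C,\qquad\|\chi\|_\cH\le Cn^{m/p}.
\]
By \eqref{eq:normal}, $\lambda_z\ip{Sd}\chi=-\ip{Sd}\chi_\cH$. Since $\ip{Sd}\chi\ge c'-o_p(1)$, equation \eqref{eq:uH} gives $\lambda_z\lesssim n^{m/p}(1+\lambda_z\eta)^{1/2}$. So $\lambda_z\lesssim n^{m/p}+\eta n^{2m/p}$, and $\mu\lambda_z\to0$.

\emph{Step 2: $\lambda+\tau\to0$.} Equation \eqref{eq:normal} with the test function $Sd$ gives
\[
(\lambda+\tau)\|Sd\|^2\le\lambda\|Sd\|_z^2=P_n[u\,Sd]\le\|u\|_n\|d\|_n .
\]
Here $\|Sd\|\to\|d\|>0$ in probability. By \eqref{eq:uH} and \eqref{eq:sampling},
\begin{equation}
\lambda+\tau\lesssim\eta+\sqrt{\mu\lambda_z\eta}\to0 .
\label{eq:boot}
\end{equation}

\emph{Step 3: the variance.} For $h\in\mathcal V_N$, equations \eqref{eq:sampling}, \eqref{eq:energy} and \eqref{eq:bump} give
\[
\|h-Sh\|^2\le(2\lambda+\mu)\|h\|_z^2\le\{2\tau+\mu\lambda_z+C(\lambda+\mu)N^{2m}\}\|h\|^2 .
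\]
Now take $N=\lfloor c_1(\lambda+\mu)^{-1/(2m)}\rfloor\to\infty$ with $c_1$ small. Then $\|Sh\|\ge\|h\|/2$ and $\|h\|_n^2\le3\|h\|^2$ on $\mathcal V_N$. Thus $S:\mathbb R^n\to L_2(\cX)$ has at least $N^p$ singular values that are at least $(12n)^{-1/2}$. Given the design, $\|S\epsilon\|^2$ stochastically dominates $\sigma_0^2/(12n)$ times a chi-squared variable with $N^p$ degrees of freedom. Therefore
\[
(\lambda+\mu)^{-p/(2m)}/n=O(\eta^2).
\]
Since $\mu^{-p/(2m)}/n=\log^{-2}n$, this forces $\mu=o(\lambda)$. As $\nu\asymp\lambda$ by Step 2, we get $\kappa=O(\eta^2)$. Finally, $\mu\lambda_z\le\tau$ eventually, so \eqref{eq:boot} gives $\lambda+\tau=O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
Let $\eta=n^{-\alpha}$. The assumption $\alpha\le s/(2s+p)$ is equivalent to $(1-2\alpha)s/p\ge\alpha$.

(i) We have $a\asymp\sqrt\kappa\asymp\eta$ and $\omega+\sqrt\nu\lesssim\nu^{s/(2m)}\le\eta$. Theorem~\ref{thm:pred} gives the prediction rate. Also $\lambda_z\to\infty$, $\varrho\to0$, and
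\[
|\beta|+\varrho'\lesssim\zeta/\eta+n^{-1/2}+\eta^3\lesssim n^{-\vartheta},
\]
because $\alpha>1/6$. Apply Theorem~\ref{thm:cal}(ii).

(ii) and (iii). Since $\vartheta<1/2$, we have $\vartheta\ge(1-2\alpha)m/p\ge\alpha$. In (iii), use the model of Lemma~\ref{lem:pair}. The two realities are the function $d$ of that lemma and $g_2\phi_1-g_1\phi_2$, which is a nonzero element of $\cH$ orthogonal to $g$.

Suppose that a tuning achieves the stated rates. Consider first the given problem in (ii), or the second reality in (iii). We have
\[
\hat y-y^R=(Se-d)+(\Delta_{\hat\theta}-S\Delta_{\hat\theta}).
\]
By \eqref{eq:contract}, the last term has norm at most $C|\hat t|=o_p(\eta)$. So Lemma~\ref{lem:tuning} applies. It shows that \eqref{eq:range} holds, $b\to1$, $a\lesssim\eta$ and $\kappa\lesssim\eta^2$. The last bound implies
\[
\zeta\gtrsim\eta n^{-\vartheta},\qquad\nu^{s/(2m)}\ge\sqrt\nu\gtrsim n^{-\vartheta}.
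\]

Now consider the given problem in (ii), with $\Lambda=1$, or the first reality in (iii), with $\Lambda=\log n$. In both cases $|\ip d{g^\perp}|\gtrsim\zeta/\Lambda$ and $\omega\lesssim\nu^{s/(2m)}$. Divided by $\zeta$, the four remainder terms in \eqref{eq:z} are at most of the orders
\[
n^{\vartheta-1/2},\qquad n^{\vartheta-3\alpha},\qquad n^{\vartheta-1/2},\qquad n^{-\alpha}.
\]
Each is a negative power of $n$. Hence $|z|\gtrsim\zeta/\Lambda$ with probability tending to one. Since $\Gamma\lesssim\eta+\zeta$, Lemma~\ref{lem:score} gives
\[
1/|\hat t|=O_p\{\Lambda(\eta+\zeta)/\zeta\}=O_p(\Lambda n^\vartheta).
\]
This contradicts $\hat t=o_p(n^{-\vartheta}/\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The kernel.} For $j\ge0$, split the integers in the block $[2^{j+1},2^{j+2})$ into $2^j$ pairs $(l,l+l_j)$, where $l_j=2^j$ for even $j$ and $l_j=1$ for odd $j$. To each pair attach the four functions
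\[
\cos2\pi lx\pm\cos2\pi(l+l_j)x,\qquad\sin2\pi lx\pm\sin2\pi(l+l_j)x .
\]
Give them the eigenvalue $\rho_j^+=2c\,4^{-mj}$ for the plus sign and $\rho_j^-=c\,4^{-mj}$ for the minus sign. Add an initial block consisting of $1$, $\sqrt2\cos2\pi x$ and $\sqrt2\sin2\pi x$, with eigenvalue $c$. These functions form an orthonormal basis bounded by $2$. The kernel is continuous, $\rho_k\asymp k^{-2m}$, and $K(x,x)\le1$ for small $c$. For each pair, the squares of the two functions with sign $\pm$ sum to $2\pm2\cos2\pi l_jx$. Hence
\[
\Phi_x(x)=\text{constant}+\sum_j2^{j+1}\pi_j\cos2\pi l_jx,\qquad\pi_j=\frac{\rho_j^+}{\rho_j^++\nu}-\frac{\rho_j^-}{\rho_j^-+\nu}>0 .
\]

\emph{The first problem.} Take $f^M=\theta$ on $[-1,1]$, and $y^R=d=\sum_{i\ge0}2^{-si}u_i$ with $u_i=\cos2\pi2^ix$. Then $\tL=0$, $g=1$ and $V=1$. The $u_i$ lie in different blocks, each of which is invariant under $A$, and $\ip{u_i^\perp}{u_i}\asymp\nu/(4^{-mi}+\nu)$. Thus $\omega\asymp\nu^{s/(2m)}$, and
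\[
\ip{\bar d}{u_i}=2^{-si}\{a/2+b\ip{u_i^\perp}{u_i}\}>0 .
\]
Define $\Xi=n^{-1}\int\bar d(x)\Phi_x(x)\,\mathrm dx$. Its series over $j$ has positive terms. Keep one odd and one even $j$ with $2^j\asymp\nu^{-1/(2m)}$, for which $\pi_j\asymp1$. This gives $\Xi\gtrsim\kappa(a+\omega)$, and the reverse bound follows from B1. So
\begin{equation}
\Xi\asymp\kappa(a+\omega).
\label{eq:Xi}
\end{equation}

We claim that $\ip{\xi_2}{D1}_\nu=\Xi+o_p(n^{-1/2})$. The left side equals $n^{-2}\sum_{i,j}\ip{X_i}{Y_j}_\nu$, where $X_i=\bar d(x_i)\Phi_{x_i}-A\bar d$ and $Y_j=\Phi_{x_j}-A1$ are centered. We have $\E\|X_1\|_\nu^2\lesssim n\kappa$ and $\|Y_1\|_\nu^2\lesssim n\kappa$. The diagonal part has mean $\Xi$, because $\ip{A\bar d}{A1}_\nu=\ip{\bar d}{A1}=0$, and it has variance $O(\kappa^2/n)$. The off-diagonal part is a degenerate U-statistic. Since $\ip{X_1}{Y_2}_\nu=X_1(x_2)-PX_1$, its variance is at most $2n^{-2}\E\|X_1\|^2=O(\kappa/n)$. This proves the claim.

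Since $\|Q-I\|=o_p(1)$, the claim, \eqref{eq:Xi} and the proof of Lemma~\ref{lem:bounds} give
\[
U(1)=-\Xi\{1+o_p(1)\}+o_p(n^{-1/2}).
\]
The constant function is an eigenfunction, so $\bar1=c_n\cdot1$ with $0<c_n\le1$. By Lemma~\ref{lem:identity} and its proof, $B(e,1)=c_n\{G(1)+bU(1)\}$ and $B(1,1)=c_n\{1+o_p(1)\}$. Their ratio tends to zero, so it equals $\hat\theta$ with probability tending to one. Therefore
\[
\hat\theta=P_n(\epsilon+ad)-b\,\Xi\{1+o_p(1)\}+o_p(n^{-1/2}).
\]
As in the proof of Corollary~\ref{cor:smooth}, efficiency in this problem forces
\begin{equation}
a\to0,\qquad\kappa(a+\nu^{s/(2m)})=o(n^{-1/2}).
\label{eq:forced}
\end{equation}

\emph{The second problem} is that of Lemma~\ref{lem:pair}. Assume \eqref{eq:forced}. We show that either a contradiction arises at once or $\hat\theta$ is not root-$n$ consistent in this problem.

In case (i), $\kappa\nu^{s/(2m)}\asymp n^{-3s/(2s+1)}$, which contradicts \eqref{eq:forced} if $s\le1/4$. Otherwise $s+m<1$. Then $\zeta\asymp n^{-(s+m)/(2s+1)}$, and \eqref{eq:forced} gives
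\[
an^{-1/2}=o(1/(n\kappa))=o(n^{-1/(2s+1)})=o(n^{-\varepsilon}\zeta)
\]
for some $\varepsilon>0$. The second remainder in \eqref{eq:z} is $o(an^{-1/2})$, and the last two are also smaller than $\zeta$ by a power of $n$. Since $\Gamma\lesssim a+\zeta$, Lemmas~\ref{lem:score} and~\ref{lem:pair} give $1/|\hat t|=O_p\{(1+a/\zeta)\log n\}=o_p(\sqrt n)$.

In case (ii), \eqref{eq:forced} gives $\nu^{-(1-s)/(2m)}=o(\sqrt n)$. As $s+m<1-s$, we obtain $\zeta\gtrsim n^{-1/2+\varepsilon}$ for some $\varepsilon>0$. The remainder in \eqref{eq:z} is $O_p(n^{-1/2})$, and $\Gamma=O(1)$. The same lemmas give $1/|\hat t|=O_p(\zeta^{-1}\log n)=o_p(\sqrt n)$.
\end{proof}

\section{Proof for Section \ref{sec:discrete}}
\label{sup:discrete}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $S_0$, $B_0$ and $W_0$ be the objects of Section~\ref{sup:background} for the tuning $(\nu,0)$. With $\delta=bv$,
\[
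\|r-\delta\|_n^2+\tau\|\delta\|_n^2+\lambda\|\delta\|_\cH^2=a\|r\|_n^2+b\{\|r-v\|_n^2+\nu\|v\|_\cH^2\}.
\]
So the discretized S-GaSP has $S=bS_0$ and $B(r,r')=aP_n[rr']+bB_0(r,r')$.

The proof of Theorem~\ref{thm:pred} is uniform in $\theta$. Applied to $S_0$, it gives that theorem here. By Lemma~\ref{lem:identity} for $B_0$,
\[
B(e,h)=a\ip dh+a\{P_n[\epsilon h]+(P_n-P)[dh]\}+b\{\ip d{h^\perp}+W_0(h)\},
\]
and the last expression in \eqref{eq:quad} still equals $B(h,h)$. This is \eqref{eq:lin} with $U=0$, with $a$ replaced by $1$ inside $G$, and with $W_0$ in place of $W$. The bounds of Lemma~\ref{lem:bounds} hold for these functionals. The proofs of Theorem~\ref{thm:cal}, Lemma~\ref{lem:score} and Theorem~\ref{thm:frontier}(i) therefore carry over with the stated changes.

For the lower bounds, it remains to check \eqref{eq:contract} and Lemma~\ref{lem:tuning}. We have $h-Sh=ah+b(h-S_0h)$, so \eqref{eq:energy} for $S_0$ gives $\|h-Sh\|_\cH\le\|h\|_\cH$. This implies \eqref{eq:contract}. With \eqref{eq:sampling}, it also shows that $u=d-Sd$ satisfies $\|u\|_n=O_p(\eta)$ under the hypotheses of Lemma~\ref{lem:tuning}. The normal equations give
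\[
\tau\|Sd\|_n^2+\lambda\|Sd\|_\cH^2=P_n[u\,Sd]\le\|u\|_n\|d\|_n ,
\]
so $\lambda+\tau=O(\eta)$. Step 3 of that lemma then applies, using
\[
\|h-Sh\|\le a\|h\|+(2\nu+\mu)^{1/2}\|h\|_\cH ,
\]
and it yields $\kappa=O(\eta^2)$.

For the final statement, $\tau=1$ and $\varrho\lesssim n^{-(s+m)/(2s+p)}=o(n^{-1/2})$. The central limit theorem applies to $P_n[(\epsilon+d)g]$ because $g$ is bounded, $d\in L_2(\cX)$ and $\ip dg=0$.
\end{proof}

\end{document}
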